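\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs,bbm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\oH}{\overline{H}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\title[Ampleness of CM line bundles]{A short proof of the ampleness of the CM line bundle on the moduli space of Calabi--Yau fibrations over curves}
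\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori proved that the K-moduli space of polarized klt good minimal models of Kodaira dimension one has a quasi-projective seminormalization, and that the CM line bundle is ample on its normalization, under a normality assumption on the moduli of the general fibers. We give a short proof of this theorem, including its version for fibrations of negative Kodaira dimension. The proof does not use b-semiampleness, compact moduli of quasimaps, or a moduli space of numerical classes. It also gives more: the assumption on the general fibers is unnecessary, and the reduced moduli space is itself quasi-projective.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of \cite{Hat26}. The ground field $\kk$ is algebraically closed and has characteristic zero.

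\subsection{Background on the positivity of the CM line bundle}

Odaka's K-moduli conjecture \cite{Oda10} predicts that K-polystable polarized varieties have quasi-projective moduli spaces on which the CM line bundle is ample. For klt Calabi--Yau fibrations over curves, a moduli space was constructed by Hashizume and Hattori \cite{HH25a}. It is not proper in general, so the Nakai--Moishezon criterion applies only to its proper subspaces, which were studied in \cite{Hat25b}. Positivity on non-proper subspaces was obtained in \cite{HH25b,Hat26}, after normalization and under assumptions on the general fibers.

\subsection{Main result}

Fix $d\in\mathbb{Z}_{>0}$, $v,w\in\Q_{>0}$ and $u\in\Q\setminus\{0\}$, and let $r$ be sufficiently divisible. The separated algebraic space $M_{d,v,u,r,w}$ of \cite{HH25a} parameterizes uniformly adiabatically K-stable klt--trivial fibrations $f\colon (X,A)\to C$ over smooth projective curves, where $A$ is an ample line bundle and
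\begin{equation}\label{eq:data}
\dim X=d,\qquad K_X\equiv uX_c,\qquad A^{d-1}\cdot X_c=v,\qquad A^d=w
\end{equation}
for a fiber $X_c$ of $f$. For $u>0$ these are the polarized klt good minimal models with $\kappa=1$. Let $\Lambda_{\mathrm{CM},t}$ be the CM line bundle for the polarization $A+tK_X$ if $u>0$, and for $A-tK_X$ if $u<0$. We define it by Deligne pairings in \eqref{eq:CM}. On a normal base this agrees with the definition in \cite{Hat26}; see Remark \ref{rem:KM}.

\begin{thm}\label{thm:main}
For all sufficiently large $t\in\Q$, the $\Q$-line bundle $\Lambda_{\mathrm{CM},t}$ is ample on $(M_{d,v,u,r,w})_{\mathrm{red}}$. In particular, this space is a quasi-projective scheme.
\end{thm}

Normalization and seminormalization are finite morphisms, so we obtain the following at once.

\begin{cor}\label{cor:main}
Let $Z\subset M_{d,v,u,r,w}$ be a reduced locally closed subspace. Then the seminormalization of $Z$ is quasi-projective, and $\Lambda_{\mathrm{CM},t}$ is ample on the normalization of $Z$ for all sufficiently large $t$.
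\end{cor}

Hattori's theorem \cite[Theorems 1.2 and 1.4]{Hat26} is the case where $Z$ consists of the fibrations whose general fiber lies in the normal locus of the moduli space of polarized klt Calabi--Yau varieties. We make no claim about the non-reduced structure of $M_{d,v,u,r,w}$.

\subsection{Technical core of the proof}

Let $M$ be a connected component of the reduced moduli space, and write $K_X\sim_\Q f^*(K_C+H)$. A direct computation gives
\[
\Lambda_{\mathrm{CM},t}=\Lambda_\infty+s^{-2}\xi,\qquad \Lambda_\infty=\tfrac{1}{2u}\langle K_C+H,K_C+H\rangle,
\]
where $\xi$ is independent of $t$ and $s\to\infty$ with $t$. The proof has three steps.

First, we construct sections of multiples of $H$ on the universal base curve. We cut the projective moduli space of Calabi--Yau pairs $(Y,D)$ by hypersurfaces, until each linear system $|D|$ on a klt fiber $Y$ is reduced to a finite set. The Hodge line bundle is nef on this slice and big on the relevant subvarieties. Nakamaye's theorem then provides sections, and we take their norms. These sections may have base points at the boundary. The extra multiplicities can be made arbitrarily small relative to the degree, and this suffices because stability is a strict inequality. This step replaces the b-semiampleness theorem \cite{BFMT25} and the compactification of \cite[Section 7]{Hat26}.

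Second, we evaluate invariants of pointed curves on these sections. The invariants extend over the unstable sections by Hartogs' theorem, so we get global sections of multiples of $\Lambda_\infty$. This replaces the projectivity of moduli of quasimaps \cite[Section 6]{Hat26}.

Third, these sections determine $(X,A)$ up to countably many choices and up to twisting $A$ by $f^*\Pic^0(C)$. We remove the twists by one equation, in the way one fixes the determinant of a vector bundle on a curve. The equation defines a closed subspace $M_0\subset M$, and we obtain morphisms
\[
M\xleftarrow{\ \mu\ }\widetilde{M}\xrightarrow{\ p\ }M_0\xrightarrow{\ \beta\ }\PP^m .
\]
Here $\beta$ is quasi-finite and is given by sections of a multiple of $\Lambda_\infty$. On the level of stacks, $p$ is the family of Jacobians of the base curves and $\mu$ is finite \'etale. On each Jacobian, $\xi$ is $u$ times the theta class. This replaces the Picard scheme of $\Q$-Cartier sheaves, the use of special K-stability, and the numerical moduli space \cite[Sections 3--5]{Hat26}.

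Ampleness need not descend from the normalization of a non-proper scheme \cite{Ko11}. We never meet this problem, because we descend only along finite flat morphisms of stacks.

\subsection{Related works}

The idea of recording the moduli map and the discriminant in one linear system on $C$ is due to Hashizume and Hattori \cite{HH25b}. So are the identification of $\Lambda_\infty$, the comparison with pairs defined by general members of that linear system, and the rigidity phenomenon of which Theorem \ref{thm:rigid} is a version. Hattori \cite{Hat26} saw that for $u>0$ the remaining moduli come from the polarization and are detected by the CM line bundle. Of the results quoted in Subsection \ref{subsec:quoted}, all but Theorem \ref{thm:Nak} are used in \cite{Hat26} as well. We use no statement proved in \cite{HH25b} or \cite{Hat26}, and we do not reprove their results on quasimaps and numerical moduli.

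Avoiding semiampleness of the moduli part by a small perturbation is an idea of Kawamata \cite{Kaw98} and Ambro \cite{Amb05}. The construction of finite flat covers by slicing is taken from Kresch and Vistoli \cite{KV04}.

Viehweg \cite{Vie95} approached the quasi-projectivity of moduli of good minimal models through weak positivity. By this method Jiang \cite{Jia26} proved that the normalization of the moduli space of polarized klt good minimal models is quasi-projective in every Kodaira dimension, and that the space itself is quasi-projective if its non-normal locus is proper. That theorem does not address the CM line bundle, the seminormalization in general, or the case $u<0$.

\subsection{Structure of the paper}

Section \ref{sec:pre} contains definitions, two elementary lemmas and the quoted results. The sections of multiples of $H$ are constructed in Section \ref{sec:sections}, and the countability statement is proved in Section \ref{sec:rigid}. Section \ref{sec:finish} completes the proof of Theorem \ref{thm:main}.

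\section{Preliminaries}\label{sec:pre}

\subsection*{Notations and conventions}
\begin{enumerate}[(i)]
\item Ampleness can be checked after extending the ground field, so we assume that $\kk$ is uncountable. Points are $\kk$-points unless stated otherwise. Thus a space of finite type with countably many points is finite. Results quoted over $\mathbb{C}$ carry over by the Lefschetz principle.
\item Line bundles are written additively. The coarse space of a separated Deligne--Mumford stack $\mathcal{Z}$ of finite type is denoted by $Z$. A positive multiple of any line bundle on $\mathcal{Z}$ descends to $Z$ \cite[Lemma 3.2]{KV04}, and has the same sections there. We use the same symbol on both.
\item Let $\mu\colon \mathcal{Z}'\to\mathcal{Z}$ be representable, finite and flat of degree $b$. A section $s$ of $\mu^*L$ has a norm $\Nm(s)\in H^0(\mathcal{Z},bL)$, which commutes with base change. Its value at a geometric point is the product of the values of $s$ at the $b$ points of the fiber, counted with multiplicity.
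\end{enumerate}

\subsection{Klt--trivial fibrations over curves}

A \emph{klt--trivial fibration} $f\colon X\to C$ is a projective surjective morphism with connected fibers from a klt variety to a smooth curve, such that $K_X\sim_{\Q,f}0$. For sufficiently divisible $k$, the sheaf $kH:=f_*\omega_{X/C}^{[k]}$ is invertible and pulls back to $\omega^{[k]}_{X/C}$. The \emph{discriminant} is
\[
B=\sum_{c\in C}(1-\mathrm{lct}(X;X_c))\,c,
\]
and its coefficients lie in $[0,1)$. The next lemma is well known (cf.~\cite{Amb04} and \cite[Theorem 4.2]{Oda13}).

\begin{lem}\label{lem:models}
Let $X\to C$ and $X'\to C'$ be klt--trivial fibrations with discriminants $B$ and $B'$. Let $\tau\colon C'\to C$ be finite, and let $\psi\colon X'\dashrightarrow X\times_CC'$ be an isomorphism of the generic fibers over $C'$.
\begin{enumerate}
\item For every nonzero rational section $\phi$ of $kH$, the rational section $\psi^*\phi$ of $kH'$ satisfies $\dv(\psi^*\phi)-kB'=\tau^*(\dv\phi-kB)$.
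\item If $\tau$ is the identity and $B=B'$, then $\psi$ is crepant.
\item Suppose that $X'_{c'}$ is klt, that $\tau(c')\notin\Supp B$, and that $\psi$ identifies the restrictions to the generic fibers of two relatively ample line bundles. Then $\psi$ is an isomorphism over a neighborhood of $c'$.
\end{enumerate}
\end{lem}

\begin{proof}
We work near a point $c'$ and its image $c$. Let $e$ be the ramification index and $z$ a local parameter at $c$. Put $\gamma=\mathrm{lct}(X;X_c)$ and $\alpha=\frac1k\ord_c\phi-\mult_cB$, and define $\gamma'$ and $\alpha'$ in the same way from $X'$ and $\psi^*\phi$. The rational $k$-canonical form $\Omega=\phi\wedge(dz/z)^k$ satisfies
\[
\tfrac1k\dv_X\Omega+\gamma X_c=\alpha X_c,\qquad \tfrac1k\dv_{X'}\Omega+\gamma' X'_{c'}=\alpha' X'_{c'},
\]
because $\tau^*(dz/z)$ has a simple pole at $c'$.

Let $\widetilde{X}$ be a common resolution of $X'$ and $X\times_CC'$. Let $(\widetilde{X},\Delta)$ and $(\widetilde{X},\Delta')$ be the crepant pullbacks of $(X,\gamma X_c)$ and $(X',\gamma'X'_{c'})$. The two equalities give $\Delta-\Delta'=(e\alpha-\alpha')\widetilde{X}_{c'}$. Every divisor centered in $X_c$ is dominated by one centered in $X'_{c'}$, and finite pullback multiplies log discrepancies by ramification indices \cite[proof of Proposition 5.20]{KM98}. So both pairs on $\widetilde{X}$ are sub-lc and have an lc place over $c'$. This forces $e\alpha=\alpha'$ and $\Delta=\Delta'$, which proves (1) and (2).

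In (3) we have $\gamma=1$, so $X_c$ is reduced. Hence $X''=X\times_CC'$ is normal near $c'$, and $(X'',X''_{c'})$ is the crepant pullback of $(X,X_c)$. By inversion of adjunction $(X',X'_{c'})$ is plt, so $\gamma'=1$ and $X'_{c'}$ is the only lc place of $\Delta'=\Delta$. Every component of $X''_{c'}$ is such a place. Therefore $\psi$ is an isomorphism in codimension one. It identifies the two relatively ample line bundles up to a multiple of the fiber, so it is an isomorphism.
\end{proof}

\subsection{K-moduli of klt--trivial fibrations}

Let $f\colon(X,A)\to C$ satisfy \eqref{eq:data}, and let $g$ be the genus of $C$. Put
\[
h=\deg H=u+2-2g,\qquad \theta=\begin{cases}1&\text{if }u>0,\\ h/2&\text{if }u<0.\end{cases}
\]
We have $h\ge0$ by the canonical bundle formula, so $u<0$ implies $g=0$. Uniform adiabatic K-stability enters only through its numerical description \cite[Theorem 1.1]{Hat25a}:
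\begin{equation}\label{eq:stable}
\mult_cB<\theta\quad\text{for all }c\in C.
\end{equation}
This holds automatically if $u>0$.

\begin{de}
Let $k$ be a positive integer. A section of a line bundle of degree $kh$ on $C$ is \emph{stable} (of level $k$) if it is nonzero and all its zeros have multiplicity less than $k\theta$.
\end{de}

Stability is open in families. A product of stable sections is stable, with the levels added.

The moduli stack $\cM_{d,v,u,r,w}$ is a separated Deligne--Mumford stack of finite type \cite[Theorem 1.3]{HH25a}. The polarization of a family $X\to S$ is a section of $\mathbf{Pic}_{X/S}$, subject only to the fiberwise conditions above. The sheaf $\omega_{X/S}^{[r]}$ is invertible, and $X\to C$ is the ample model of $\pm K_{X/S}$, which commutes with base change.

From now on, $\cM$ is one of the finitely many connected components of $(\cM_{d,v,u,r,w})_{\mathrm{red}}$, and
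\[
\cX\xrightarrow{\ f\ }\cC\longrightarrow\cM
\]
is its universal family. Then $\cC\to\cM$ is a family of smooth curves of a fixed genus $g$, and $f$ is flat by the fiberwise criterion. Fix a sufficiently divisible $k_0$. There is a line bundle $k_0H$ on $\cC$ with $f^*(k_0K_{\cC/\cM}+k_0H)=k_0K_{\cX/\cM}$, and on each curve $C_x$ it is the bundle defined above. Multiples of $H$ are always taken to be multiples of $k_0H$. The locus $\cC^\circ\subset\cC$ over which the fibers of $f$ are klt is open \cite[Corollary 4.10]{Ko13}, and it is dense in every $C_x$.

\subsection{CM line bundle}

For a flat projective morphism $\pi\colon Y\to S$ of pure relative dimension $n$, the Deligne pairing $\langle L_0,\dots,L_n\rangle_{Y/S}$ is a line bundle on $S$. It is symmetric, multilinear, functorial and compatible with base change \cite{Del87,MG00}. Let $m$ be the degree of $L_1\cdots L_n$ on the fibers. Then a scalar $\zeta$ acting on $L_0$ acts on the pairing by $\zeta^m$, and $\langle\pi^*N,L_1,\dots,L_n\rangle=mN$. For families $X\xrightarrow{f}C\to S$ as above there is a canonical projection formula (\cite[Section 5.2]{MG00}; see also \cite[Proposition 6.10]{EF23})
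\begin{equation}\label{eq:proj}
\langle L_1,\dots,L_d,f^*N\rangle_{X/S}=\big\langle\langle L_1,\dots,L_d\rangle_{X/C},N\big\rangle_{C/S}.
\end{equation}
We indicate repeated entries by exponents. It follows that $\langle A^{d-1},f^*N,f^*N'\rangle=v\langle N,N'\rangle$, and that a pairing with three entries pulled back from $C$ is trivial.

For a relatively ample $\Q$-line bundle $A'$ of fiberwise volume $V$, the \emph{CM line bundle} is
\begin{equation}\label{eq:CM}
\frac{1}{V}\langle K_{X/S},A'^{\,d}\rangle-\frac{d\,(K_{X_s}\cdot A_s'^{\,d-1})}{(d+1)V^2}\langle A'^{\,d+1}\rangle .
\end{equation}
It does not change when $A'$ is twisted by a pullback from $S$. The universal polarization is represented by a $\Q$-line bundle on $\cX$. Indeed, for \'etale local representatives $A$, the line bundles $(d+1)wA-\pi^*\langle A^{d+1}\rangle$ glue canonically. Thus \eqref{eq:CM} defines $\Lambda_{\mathrm{CM},t}$ on $\cM$.

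\begin{rem}\label{rem:KM}
In \cite{Hat26} the CM line bundle is defined by the two leading coefficients of the Knudsen--Mumford expansion. If $S$ is normal and quasi-projective, the Riemann--Roch theorem \cite[Theorem 18.3]{Ful98}, applied over the smooth locus of $S$, gives
\[
\det\pi_*\mathcal{O}_X(mA')=\frac{m^{d+1}}{(d+1)!}\langle A'^{\,d+1}\rangle-\frac{m^d}{2\cdot d!}\langle K_{X/S},A'^{\,d}\rangle+O(m^{d-1})
\]
(cf.~\cite{PRS08}). So the two definitions agree on $S$. Each component of the normalization of a locally closed substack of $\cM$ has the form $[S/G]$, with such an $S$ and a connected semisimple group $G$ \cite[proof of Theorem 5.1]{HH25a}. Since $G$-linearizations are unique \cite[Proposition 1.4]{MFK94}, the definitions also agree on the normalization in Corollary \ref{cor:main}.
\end{rem}

Put $L=\frac1u(K_{\cC/\cM}+H)$, which has degree one on each $C_x$. Put $A_*=A-\frac{w}{dv}f^*L$, so that $A_*^d=0$ on each $X_x$. Define
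\[
\Lambda_\infty=\frac{u}{2}\langle L,L\rangle,\qquad \xi=-\frac{u}{d(d+1)v}\langle A_*^{d+1}\rangle .
\]
These too are unchanged when $A$ is twisted by a pullback from the base of the family.

\begin{lem}\label{lem:CM}
We have $\Lambda_{\mathrm{CM},t}=\Lambda_\infty+s^{-2}\xi$, where $s=|u|t+\frac{w}{dv}$.
\end{lem}

\begin{proof}
The polarization is $A_*+sf^*L$, its volume is $dvs$, and $K_{\cX/\cM}=uf^*L$. Put $E=\langle A_*^d,f^*L\rangle$. Then \eqref{eq:CM} equals
\[
\frac{u}{dvs}\Big(E+dvs\langle L,L\rangle\Big)-\frac{u}{d(d+1)vs^2}\Big(\langle A_*^{d+1}\rangle+(d+1)sE+\tbinom{d+1}{2}vs^2\langle L,L\rangle\Big).
\]
The terms containing $E$ cancel, and the rest is $\Lambda_\infty+s^{-2}\xi$.
\end{proof}

\subsection{Moduli of pairs and positivity theorems}\label{subsec:quoted}

We use the following five published results.

\begin{thm}[\cite{Ko23,PX17}]\label{thm:KSBA}
Fix $\epsilon\in\Q\cap(0,1]$. The KSBA stable pairs $(Y,\epsilon D)$ of fixed dimension $n$ and fixed volume, with $D$ an integral divisor, form a proper Deligne--Mumford stack. The $\Q$-line bundle $\langle(K_{Y/S}+\epsilon D)^{n+1}\rangle$ is ample on its coarse space.
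\end{thm}

A \emph{polarized Calabi--Yau pair} $(Y,D)$ consists of a connected projective slc scheme $Y$ with $K_Y\sim_\Q0$ and an effective ample $\Q$-Cartier integral divisor $D$, such that $(Y,\epsilon D)$ is slc for $0<\epsilon\ll1$. A family of such pairs over a reduced base is one for which $(Y,\epsilon D)\to S$ is a stable family for all $0<\epsilon\ll1$.

\begin{thm}[{\cite[Theorem 2]{KX20}, \cite[Corollary 1.8]{Bir23}; see also \cite{Bir22}}]\label{thm:KX}
The polarized Calabi--Yau pairs with fixed dimension $n$ and fixed $D^n$ have a reduced moduli stack $\cP$ which is proper and Deligne--Mumford. Its coarse space $P$ is projective.
\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{Amb05}}]\label{thm:Ambro}
Let $Y\to Z$ be a contraction of normal projective varieties, where $Y$ is klt and $K_Y$ is $\Q$-linearly trivial over $Z$. Then there are a generically finite surjection $Z'\to Z$ and a surjection $Z'\to Z^!$ with the following properties. Over a dense open subset of $Z'$, the family $Y\times_ZZ'$ is pulled back from a family over $Z^!$. The pullback to $Z'$ of the moduli b-divisor of $Y\to Z$ is the pullback of a b-nef and big b-divisor on $Z^!$.
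\end{thm}

\begin{thm}[{\cite[Lemma 6.2]{Hat25b}, based on \cite[Section 4]{Amb05}}]\label{thm:aut}
Let $Y$ be a projective klt variety with $K_Y\sim_\Q0$, and let $A$ be an ample line bundle. Then $\dim\Aut^0(Y)=\dim\Pic^0(Y)$, and $\Aut^0(Y)$ acts transitively on $A+\Pic^0(Y)$. In particular, $\Aut(Y,A)$ is finite.
\end{thm}

\begin{thm}[{\cite{Nak00}, \cite[Theorem 1.3]{Bir17}}]\label{thm:Nak}
Let $N$ be a nef line bundle and $G$ a very ample line bundle on a projective scheme. For all sufficiently divisible $a$, the base locus of $|aN-G|$ is the union of the positive-dimensional subvarieties on which $N$ is not big.
\end{thm}

\section{Sections of the Hodge line bundle on the base curves}\label{sec:sections}

Fix $\ell>0$ such that $\ell A$ is very ample for every point $(X,A)$ of $\cM$. This section proves the following.

\begin{thm}\label{thm:sections}
Let $x$ be a point of $\cM$. For some arbitrarily large $k$, there is a finite-dimensional subspace $W\subset H^0(\cC,kH)$ with the following properties.
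\begin{enumerate}
\item For every point $y\in\cM$, every $\phi\in W$ vanishes on $\Supp B_y$.
\item $W$ has no base point on $\cC^\circ$. If $c,c'\in\cC^\circ$ have the same image under the morphism defined by $W$, then $(\cX_c,\ell A_c)\cong(\cX_{c'},\ell A_{c'})$.
\item The restriction of a general $\phi\in W$ to $C_x$ is stable.
\end{enumerate}
\end{thm}

If $d=1$, then $H$ is trivial and $B=0$, and we take the constant sections. So let $d\ge2$, and let $\cP$ be the stack of Theorem \ref{thm:KX} for $n=d-1$ and $D^n=\ell^nv$.

Let $\pi\colon\mathcal{Y}\to\cP$ be the universal family. By Noetherian induction we may assume that $\omega^{[k_0]}_{\mathcal{Y}/\cP}$ is invertible and trivial on every fiber. Since $\cP$ is reduced, $k_0\oH:=\pi_*\omega^{[k_0]}_{\mathcal{Y}/\cP}$ is a line bundle which commutes with base change. Enlarging $k_0$, we assume that it descends to $P$.

We use two standard facts about $\cP$. It has a finite cover by a projective scheme \cite[Proposition 2.6]{Vis89}, so a rational map to $\cP$ or $P$ from a projective variety gives a morphism to $\cP$ from a smooth projective generically finite cover. Also, if a family in $\cP$ over a smooth variety has klt generic fiber, then its total space is klt and its discriminant is zero, by inversion of adjunction \cite[Chapters 2 and 4]{Ko23}.

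By Kawamata--Viehweg vanishing, the linear systems $|\ell A_c|$ for $c\in\cC^\circ$ form an \'etale locally trivial $\PP^e$-bundle $\mathcal{Q}\to\cC^\circ$, for some $e$. As $\mathcal{Q}$ is reduced, there is a morphism
\[
\rho\colon\mathcal{Q}\to\cP,\qquad (c,D)\mapsto(\cX_c,D).
\]
The bundle $\rho^*(k_0\oH)$ is canonically the pullback of $k_0H$.

Let $P^\circ\subset P$ be the locus where $Y$ is klt, $D$ is Cartier and $\dim|D|=e$. It is constructible and contains the image of $\rho$. It is also open. Indeed, in a family over a smooth curve, the sheaf $\mathcal{O}(D)$ is Cohen--Macaulay along a klt fiber \cite[Corollary 5.25]{KM98}. Hence it is invertible there if $D$ is Cartier on that fiber, and then $h^0(D)=\chi(D)$ is locally constant.

For $p=(Y,D)\in P^\circ$, let $O_p$ be the image of $|D|\to P$. This morphism is finite because $\Aut(Y,\mathcal{O}_Y(D))$ is finite, so $\dim O_p=e$. Fix a projective embedding of $P$.

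\begin{lem}[{cf.~\cite[Lemma 3.1]{KV04}}]\label{lem:slice}
There is a closed subscheme $T\subset P$, cut out by $e$ hypersurfaces, which meets every $O_p$ in a finite set. Moreover, $\mathcal{T}:=\mathcal{Q}\times_PT$ is finite and flat over $\cC^\circ$, of some degree $b>0$.
\end{lem}

\begin{proof}
The sets $O_p$ are the members of a family over a scheme $S$ of finite type. Containing a given variety of positive dimension imposes at least $m+1$ conditions on hypersurfaces of degree $m$. So for $m>\dim S$, a general such hypersurface contains no positive-dimensional component of any member. Cut with it, and repeat the argument with the family of intersections. After $e$ steps we obtain $T$.

Now $\mathcal{T}$ is cut out of a $\PP^e$-bundle by $e$ sections of relatively ample line bundles, and its fibers are finite. Hence it is finite, flat and surjective over the connected stack $\cC^\circ$.
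\end{proof}

Put $T^\circ=T\cap P^\circ$, and fix a very ample line bundle $G$ on $T$.

\begin{lem}\label{lem:nefbig}
$\oH$ is nef, and for some positive multiple $a$ of $k_0$ the linear system $|a\oH|_T-G|$ has no base point on $T^\circ$.
\end{lem}

\begin{proof}
Let $(Y,D)$ be a family in $\cP$ over a smooth projective curve $\Gamma$. For all small rational $\epsilon>0$, Theorem \ref{thm:KSBA} gives
\[
0\le(K_{Y/\Gamma}+\epsilon D)^{n+1}=\epsilon^n\big((n+1)\ell^nv\deg_\Gamma\oH+\epsilon D^{n+1}\big).
\]
Hence $\oH$ is nef.

By Theorem \ref{thm:Nak}, it remains to show that $\oH$ is big on every subvariety of $T$ that meets $T^\circ$. Take a smooth projective generically finite cover $Z$ of such a subvariety, with a lift $Z\to\cP$. By Theorem \ref{thm:aut}, a klt Calabi--Yau variety $Y$ has only countably many ample line bundles up to automorphisms. So the points of $P^\circ$ with underlying variety $Y$ lie in countably many sets $O_p$, and only countably many of them lie in $T$. Thus, over a dense open subset of $Z$, each isomorphism class of fibers occurs only countably often. The morphism $Z'\to Z^!$ of Theorem \ref{thm:Ambro} is therefore generically finite. Hence the moduli divisor on $Z$, which is the pullback of $\oH$, is big.
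\end{proof}

For $s\in H^0(T,j\oH)$, let $\Nm(s)\in H^0(\cC^\circ,bjH)$ be the norm of $\rho^*s$ along $\mathcal{T}\to\cC^\circ$.

\begin{lem}\label{lem:norm}
For every point $X\to C$ of $\cM$, there are a finite morphism $\tau\colon\widetilde{C}\to C$ of smooth projective curves and morphisms $\rho_1,\dots,\rho_b\colon\widetilde{C}\to T$ whose images meet $T^\circ$, with the following property. For all $j$ and $s$, the restriction $\Nm(s)|_C$ is nonzero if and only if all $\rho_i^*s$ are nonzero, and then
\begin{equation}\label{eq:norm}
\tau^*\big(\dv(\Nm(s)|_C)-bjB\big)=\sum_{i=1}^b\dv(\rho_i^*s).
\end{equation}
Moreover, $\Nm(s)$ extends to a section of $bjH$ on all of $\cC$.
\end{lem}

\begin{proof}
The fiber of $\mathcal{T}$ over the geometric generic point of $C$ consists of $b$ divisors, counted with multiplicity. Choose $\widetilde{C}$ so that they are defined over its function field and the corresponding maps extend to morphisms $\widetilde{C}\to\cP$. Let $\rho_i$ be the induced morphisms to $T$. At the generic point of $\widetilde{C}$ we have $\tau^*\Nm(s)=\prod_i\rho_i^*s$. The family $Y_i\to\widetilde{C}$ given by the $i$-th morphism has the same generic fiber as $X\times_C\widetilde{C}$. Its discriminant is zero, and its bundle $jH$ is $\rho_i^*(j\oH)$. Applying Lemma \ref{lem:models}(1) to each $Y_i$ and summing gives \eqref{eq:norm}.

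In particular, $\Nm(s)$ is regular on every curve $C_y$. Extensions to $\cC$ are unique, so we may work over an affine scheme $S$ \'etale over $\cM$. The complement of $\cC^\circ_S$ is finite over $S$. After localizing on $S$, it lies in a relative effective Cartier divisor $E$. Replacing $E$ by a multiple, we may regard $\Nm(s)$ as a section of $bjH+E$. Its restriction to $E$ is a section of a vector bundle on $S$, namely the direct image of $(bjH+E)|_E$. This section vanishes at every point, since $\Nm(s)$ is regular on every fiber. As $S$ is reduced, it is zero. So $\Nm(s)$ is a section of $bjH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Let $m\ge a$ be a multiple of $k_0$. As $\oH$ is nef, the bundle $G'=q((m-a)\oH+G)$ is very ample on $T$ for all large $q$. Put $j=qm$ and $k=bj$. The space $R=H^0(T,j\oH)$ contains the sections
\begin{equation}\label{eq:products}
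\alpha^q\gamma,\qquad \alpha\in H^0(T,a\oH-G),\quad\gamma\in H^0(T,G').
\end{equation}
So by Lemma \ref{lem:nefbig}, $R$ has no base point on $T^\circ$ and separates the points of $T^\circ$. Let $W$ be the span of the sections $\Nm(s)$ for $s\in R$. It is finite-dimensional because $\Nm$ is a polynomial map. Property (1) follows from \eqref{eq:norm}.

For (2), let $p_1,\dots,p_b\in T^\circ$ be the images of the points of $\mathcal{T}$ over $c$. The polynomial $s\mapsto\Nm(s)(c)$ on $R$ is the product of the nonzero linear forms $s\mapsto s(p_i)$. So $c$ is not a base point. If $c$ and $c'$ have the same image, their polynomials are proportional, and hence have a common linear factor. Since $R$ separates points, $(\cX_c,D)\cong(\cX_{c'},D')$ for some $D\in|\ell A_c|$ and $D'\in|\ell A_{c'}|$.

For (3), apply Lemma \ref{lem:norm} to $x$, and choose $\alpha$ with $\rho_i^*\alpha\ne0$ for all $i$. Given $c\in C_x$, choose $\gamma$ that vanishes at no point of $\bigcup_i\rho_i(\tau^{-1}(c))$. Applying \eqref{eq:norm} to the section \eqref{eq:products} gives
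\[
\frac1k\ord_c\big(\Nm(\alpha^q\gamma)|_{C_x}\big)\le\mult_cB_x+\frac{1}{bm}\sum_{i=1}^b\deg\rho_i^*(a\oH-G).
\]
The sum does not depend on $c$, $m$ or $q$. By \eqref{eq:stable}, we can choose $m$ so large that the right hand side is less than $\theta$ for all $c$. Then the fixed part of $W|_{C_x}$ has multiplicities less than $k\theta$. By Bertini's theorem, the moving part of a general member is reduced and disjoint from the fixed part. So a general member is stable once $q$ is so large that $k\theta>1$.
\end{proof}

\section{Fibrations with prescribed general fibers}\label{sec:rigid}

The next theorem describes how much of a fibration is determined by the data in Theorem \ref{thm:sections}(1) and (2).

\begin{thm}\label{thm:rigid}
Let $C$ be a smooth projective curve and $\Sigma\subset C$ a finite set. Let $\mathfrak{F}$ be a set of klt--trivial fibrations $f\colon(X,A)\to C$ with $f$-ample line bundles $A$. Suppose that the discriminant of every member is supported in $\Sigma$, and that any two members have isomorphic polarized fibers over all but finitely many points of $C$. Then $\mathfrak{F}$ is countable up to isomorphism over $C$ and twisting $A$ by $f^*\Pic(C)$.
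\end{thm}

\begin{proof}
Fix a member $(X_0,A_0)$, and enlarge $\Sigma$ so that its fibers over $U=C\setminus\Sigma$ are klt.

We first show that only countably many polarized generic fibers occur. For $(X,A)\in\mathfrak{F}$, let $I\to U$ be the scheme of isomorphisms from the polarized fibers of $(X_0,A_0)$ to those of $(X,A)$. It is separated and of finite type, and it dominates $U$ by assumption. Its fibers are finite and reduced by Theorem \ref{thm:aut}, so it is unramified. A dominant irreducible component $I_1$, with its reduced structure, is flat and hence \'etale over $U$.

Let $U'\supset I_1$ be the normalization of $U$ in the function field of $I_1$. By Lemma \ref{lem:models}(3), the tautological isomorphism over $I_1$ extends to $X_0\times_CU'\cong X\times_CU'$. As $I_1$ is closed in $I$, this gives $I_1=U'$. Thus all fibers of $X$ over $U$ are klt, and the polarized generic fibers of $X$ and $X_0$ become isomorphic over a finite \'etale cover of $U$. There are countably many finite \'etale Galois covers of $U$. For each of them there are finitely many descent data, because the automorphism group of the polarized geometric generic fiber is finite. A line bundle on a projective variety is determined by its pullback under a field extension, so the claim follows.

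There are also only countably many $\Q$-divisors supported in $\Sigma$. So we may assume that all members have the same polarized generic fiber and the same discriminant. Choose $(X_0,A_0)$ anew among them, and choose a divisor $D_0$ representing $A_0$ over $U$.

By Lemma \ref{lem:models}, every member $X$ is crepant to $X_0$, and is isomorphic to it over $U$. The fibers over $U$ are integral, so after a twist by $f^*\Pic(C)$ the bundles $A$ and $A_0$ agree over $U$. Then $A$ is represented by
\[
D=\overline{D}_0+\sum_En_EE,\qquad n_E\in\mathbb{Z},
\]
where $E$ runs over the components of $f^{-1}(\Sigma)$. Each $E$ has discrepancy zero over $X_0$. So it is either a component of a fiber of $X_0$ over $\Sigma$, or one of the finitely many exceptional divisors over $X_0$ of nonpositive discrepancy \cite[Proposition 2.36]{KM98}. Hence there are countably many choices for the valuations $\ord_E$ and the integers $n_E$. These data determine the subsheaves $f_*\mathcal{O}_X(mD)$ of the constant sheaf $\kk(X_0)$ for all $m\ge0$. They therefore determine $X=\mathrm{Proj}_C\bigoplus_mf_*\mathcal{O}_X(mD)$ together with $A$.
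\end{proof}

\section{Ampleness of the CM line bundle}\label{sec:finish}

Let $\mathcal{J}\to\cM$ be the relative Jacobian of $\cC$. It acts on $\cM$ by $(X,A)\mapsto(X,A+f^*N)$. This action preserves $\cM$ because $\mathcal{J}$ is reduced and connected. Consider the line bundle
\[
\delta(X,A)=k_0u\,\langle A^d\rangle_{X/C}-w\,(k_0K_C+k_0H)
\]
on $C$. It has degree zero, and as a $\Q$-line bundle it equals $k_0u\langle A_*^d\rangle_{X/C}$. In a family, twisting $A$ by a pullback from the base changes $\delta$ by a pullback from the base. So $\delta$ defines a section $\cM\to\mathcal{J}$. Multilinearity gives
\begin{equation}\label{eq:delta}
\delta(X,A+f^*N)=\delta(X,A)+n_0N,\qquad n_0=k_0udv\in\mathbb{Z}\setminus\{0\}.
\end{equation}
Let $\cM_0\subset\cM$ be the closed substack defined by $\delta=0$.

\begin{thm}\label{thm:slice}
$\Lambda_\infty$ is ample on $M_0$.
\end{thm}

To prove this, we turn sections of $kH$ into sections of a multiple of $\Lambda_\infty$. Let $k$ be a multiple of $k_0$ with $k\theta>2$, and with $kh\ge2g+2$ if $h>0$. Let $\mathcal{D}_k$ be the Artin stack of triples $(C,\mathscr{L},\phi)$, where $C$ is a smooth projective curve of genus $g$, $\mathscr{L}$ is a line bundle of degree $kh$, and $\phi$ is a section of $\mathscr{L}$, possibly zero. If $h=0$, we require $\mathscr{L}$ to be pulled back from the base of the family. On $\mathcal{D}_k$ put
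\[
\lambda=\tfrac{1}{2u}\big\langle K_C+\tfrac1k\mathscr{L},K_C+\tfrac1k\mathscr{L}\big\rangle .
\]

\begin{lem}\label{lem:invariants}
For some $q>0$ there are finitely many sections $\sigma_j\in H^0(\mathcal{D}_k,qk\lambda)$ with the following properties.
\begin{enumerate}
\item They have no common zero on the locus of stable triples. On that locus, their ratios determine $(C,\dv\phi)$ up to isomorphism.
\item $\sigma_j(C,\mathscr{L},\zeta\phi)=\zeta^q\sigma_j(C,\mathscr{L},\phi)$ for all $\zeta\in\kk^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (2) holds for every section of $qk\lambda$. Indeed, multiplication by $\zeta$ on $\mathscr{L}$ is an isomorphism between the two triples. It acts on $qk\lambda$ by $\zeta^q$, since $K_C+\frac1k\mathscr{L}$ has degree $u$.

Suppose that $h=0$. Then $g\ge2$, $\mathscr{L}$ is the pullback of a line bundle $\mathscr{L}_0$, and $\lambda=\frac1{2u}\langle K_C,K_C\rangle+\frac1k\mathscr{L}_0$. By Theorem \ref{thm:KSBA}, for suitable $q$ there are sections of $\frac{qk}{2u}\langle K_C,K_C\rangle$ that embed $M_g$. Their products with $\phi^q$ satisfy (1).

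Suppose that $h>0$. The locus $\phi\ne0$ is the stack of curves with an effective divisor of degree $kh$. If $u>0$ and $\phi$ is stable, then $(C,\frac1k\dv\phi)$ is a KSBA stable pair. So Theorem \ref{thm:KSBA} gives sections satisfying (1), defined on the stable locus. If $u<0$, the locus $\phi\neq0$ is the stack $[\PP^{kh}/PGL_2]$ of binary forms, and $k\lambda=\mathcal{O}(1)$ as $\Q$-line bundles. Stability then means that all roots have multiplicity less than $kh/2$. This is GIT stability \cite[Chapter 4, \S1]{MFK94}, so again we have such sections.

It remains to extend them. The stack $\mathcal{D}_k$ is a vector bundle over the smooth stack of pairs $(C,\mathscr{L})$. A section that is not stable lies in $H^0(C,\mathscr{L}(-3c))$ for some $c\in C$, and this subspace has codimension three in $H^0(C,\mathscr{L})$. So the complement of the stable locus has codimension at least two, and the sections extend.
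\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slice}]
Let $x\in M_0$, and take $W$ as in Theorem \ref{thm:sections}, with $k$ large. Choose a basis $\phi_0,\dots,\phi_m$ of $W$ whose members are all stable on $C_x$. They are stable over an open neighborhood $U_x\subset M_0$ of $x$. Put
\[
\Phi_i=\phi_i\cdot\phi_0\phi_1\cdots\phi_m\in H^0(\cC,k'H),\qquad k'=(m+2)k.
\]
Each $\Phi_i$ defines a morphism $\cM\to\mathcal{D}_{k'}$ under which $\lambda$ pulls back to $\Lambda_\infty$. (If $h=0$, then $kH$ is trivial on every $C_y$ by Theorem \ref{thm:sections}(2), so it is a pullback from the reduced stack $\cM$.) Lemma \ref{lem:invariants} gives global sections $\sigma_j(\Phi_i)$ of $qk'\Lambda_\infty$. We take $q$ divisible enough for this bundle to descend to $M$. Together, these sections define a morphism $\beta_x$ from $U_x$ to a projective space. We claim that every fiber $F$ of $\beta_x$ is finite.

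By Lemma \ref{lem:invariants}(1), we can identify $(C_y,\dv\Phi_{0,y})$ with a fixed pair $(C,E)$ for all $y\in F$. Since $\dv\phi_{i,y}\le E$, there are finitely many possibilities for these divisors. Suppose that they agree for $y$ and $y'$, for all $i$. Identify the two line bundles on $C$ so that $\phi_{0,y'}=\phi_{0,y}$. Then $\phi_{i,y'}=\zeta_i\phi_{i,y}$ with $\zeta_i\in\kk^\times$. The equality $\beta_x(y)=\beta_x(y')$ and Lemma \ref{lem:invariants} give $\zeta_i^q=1$. Therefore $F$ is a finite union of subsets, on each of which the rational map $[\phi_{0,y}:\dots:\phi_{m,y}]\colon C\dashrightarrow\PP^m$ is independent of $y$.

By Theorem \ref{thm:sections}(1) and (2), the fibrations $(X_y,\ell A_y)\to C$ in such a subset satisfy the hypotheses of Theorem \ref{thm:rigid}, with $\Sigma=\Supp E$. So they fall into countably many classes up to isomorphism and twisting.

Each class contains finitely many points of $M_0$. To see this, let $(X,A)$ and $(X,A')$ be points of $M_0$ with $\ell A'-\ell A\in f^*\Pic(C)$. The twist has degree zero, because $A^d=A'^{\,d}$. So $A'=A+A_1+f^*N$, where $N\in\Pic^0(C)$ and $A_1$ is one of the finitely many $\ell$-torsion line bundles on $X$. By \eqref{eq:delta} we have $n_0N=-\delta(X,A+A_1)$, which leaves finitely many $N$. Thus $F$ is countable, and hence finite.

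Finitely many of the sets $U_x$ cover $M_0$. For each of them, take all monomials of a suitable degree in the sections defining $\beta_x$, so that all these monomials are sections of the same multiple of $\Lambda_\infty$. They define a quasi-finite morphism $\beta$ from $M_0$ to a projective space. As $M_0$ is separated, $\beta$ is quasi-affine \cite[Theorem 7.2.10]{Ols16}. So $M_0$ is a scheme and $\Lambda_\infty$ is ample on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\widetilde{\cM}=\mathcal{J}\times_{\cM}\cM_0$, with its projection $p\colon\widetilde{\cM}\to\cM_0$. Define
\[
\mu\colon\widetilde{\cM}\to\cM,\qquad (X,A,N)\mapsto(X,A+f^*N).
\]
By \eqref{eq:delta}, lifting a family $(X,A')$ along $\mu$ is the same as solving $n_0N=\delta(X,A')$. So $\mu$ is the base change along $\delta$ of multiplication by $n_0$ on $\mathcal{J}$. In particular, it is representable, finite, \'etale and surjective.

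We have $\mu^*\Lambda_\infty=p^*\Lambda_\infty$, because $\Lambda_\infty$ does not involve the polarization. Next we compute $\mu^*\xi$ on the fiber $J=\Pic^0(C)$ of $p$ over a point $(X,A)$ of $\cM_0$. Let $\mathscr{N}$ be a Poincar\'e bundle on $C\times J$, and $\Theta$ a theta divisor. Recall that
\[
\langle\mathscr{N},\mathscr{N}\rangle=\det R\Gamma(\mathscr{N})+\det R\Gamma(-\mathscr{N})\equiv-2\Theta .
\]
We expand $\langle(A_*+f^*\mathscr{N})^{d+1}\rangle$ for the family $X\times J\to J$. The term $\langle A_*^{d+1}\rangle$ is trivial, since it is pulled back from a point. The term linear in $\mathscr{N}$ vanishes by \eqref{eq:proj}, since $\delta(X,A)=0$. Only $\binom{d+1}{2}v\langle\mathscr{N},\mathscr{N}\rangle$ remains, and so
\[
\mu^*\xi|_J=-\frac u2\langle\mathscr{N},\mathscr{N}\rangle\equiv u\Theta .
\]
This is ample if $u>0$. If $u<0$, then $J$ is a point.

The fibers of the proper morphism $p\colon\widetilde{M}\to M_0$ of coarse spaces are finite images of these Jacobians. So $\mu^*\xi$ is ample on the fibers, and hence $p$-ample \cite[Tags 0D36 and 0D3A]{Sta}. By Theorem \ref{thm:slice} and Lemma \ref{lem:CM}, $\widetilde{M}$ is a scheme and
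\[
\mu^*\Lambda_{\mathrm{CM},t}=p^*\Lambda_\infty+s^{-2}\mu^*\xi
\]
is ample on it for all sufficiently large $t$.

Fix such a $t$ and a point $x\in M$. Choose a section $\sigma$ of a sufficiently divisible multiple of $\mu^*\Lambda_{\mathrm{CM},t}$ whose nonvanishing locus $\widetilde{M}_\sigma$ is affine and contains the finite set $\mu^{-1}(x)$. Its norm $\sigma'$ along $\widetilde{\cM}\to\cM$ is a section of a multiple of $\Lambda_{\mathrm{CM},t}$, and $\sigma'(x)\ne0$. The preimage of $M_{\sigma'}$ in $\widetilde{M}$ lies in $\widetilde{M}_\sigma$ and is the nonvanishing locus of $\mu^*\sigma'$ there, so it is affine. Since $\widetilde{M}\to M$ is finite and surjective, $M_{\sigma'}$ is affine by Chevalley's theorem \cite[Theorem III.4.1]{Knu71}.

Thus $M$ is covered by affine nonvanishing loci of sections of positive multiples of $\Lambda_{\mathrm{CM},t}$. So $M$ is a scheme and $\Lambda_{\mathrm{CM},t}$ is ample on it. There are finitely many connected components, and the theorem follows.
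\end{proof}

\end{document}
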